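\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Limit roots of subdivided simplicial complexes by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delucchi, Pixton and Sabalka, extending work of Brenti and Welker, showed that under repeated subdivision the roots of the $f$-polynomial of a simplicial complex approach limits that depend only on the dimension and the subdivision method, and that these limits are symmetric under $x\mapsto -x/(x+1)$. We give a short proof by counting faces. Convergence follows by applying one estimate to a simplex and to its first subdivision. Symmetry follows by pushing each face slightly in a fixed direction, and then in the opposite direction. Neither step uses eigenvalues, formulas for face numbers, or topology, and both apply unchanged to every nontrivial subdivision method.
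\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All simplicial complexes in this paper are finite, are realized geometrically, and contain the empty face. The letter $X$ denotes a complex of dimension $d-1$, not necessarily pure, with $d\geq 2$. If $X$ has $f^X_i$ faces of dimension $i$, its \emph{$f$-vector} and \emph{$f$-polynomial} are
$$f^X:=(f^X_{-1},f^X_0,\dots,f^X_{d-1}),\qquad f^X(t):=\sum_{j=0}^d f^X_{j-1}t^{d-j}.$$
We write $X'$ for the barycentric subdivision and $X^{(n)}$ for the result of subdividing $n$ times. A face of a subdivision is \emph{interior} to a simplex $\tau$ if it lies in $\tau$ but not in $\partial\tau$. Roots are always counted with multiplicity.

Brenti and Welker discovered that, in the long run, the roots remember nothing about $X$ except its dimension.

\begin{theorem}[\cite{BW}]\label{thm:BW}
For large $n$ the roots of $f^{X^{(n)}}(t)$ are real. The $d-1$ largest have negative limits, which are determined by $d$.
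\end{theorem}

Delucchi, Pixton and Sabalka \cite{DPS} identified these limits. For $0\leq j,k\leq d$, let $\lambda_{k,j}$ count the interior faces with $j$ vertices in the barycentric subdivision of a simplex with $k$ vertices, where $\lambda_{0,0}:=1$. The matrix $\Lambda_d:=[\lambda_{k,j}]$ is the direct sum of $[1]$ and a lower triangular matrix with the distinct diagonal entries $1!,\dots,d!$. Hence $\Lambda_d=P_dD_dP_d^{-1}$, where $D_d=\operatorname{diag}(0!,\dots,d!)$ and $P_d$ is lower triangular with ones on the diagonal. The two main theorems of \cite{DPS} are as follows.

\begin{theoremIntro}\label{thm:main}
Let $(u_0,\dots,u_d)$ be the last row of $P_d^{-1}$. The polynomial $p_d(t):=\sum_j u_jt^{d-j}$ has degree $d-1$. As $n\to\infty$, one root of $f^{X^{(n)}}(t)$ tends to $-\infty$, and the other $d-1$, which are eventually the largest, converge to the roots of $p_d(t)$.
\end{theoremIntro}

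\begin{theoremIntro}\label{thm:symmetry}
The multiset formed by $\infty$ and the roots of $p_d(t)$ is invariant under $x\mapsto\frac{-x}{x+1}$.
\end{theoremIntro}

Here $\infty$ is the limit of the escaping root; it must be included because it is the image of the root $-1$. We compare complex roots by their real parts. Both theorems extend to other ways of subdividing \cite[Theorem 5.5]{DPS}; the definitions are in Section \ref{sec:general}.

\begin{theoremIntro}\label{thm:general}
Let $\Phi$ be a subdivision method that is nontrivial in dimension $d-1$. There is a unique polynomial $p_{d,\Phi}(t)$ of degree $d-1$ with constant term $1$ such that, for every $X$, one root of $f^{\Phi^nX}(t)$ tends to $-\infty$ and the others converge to the roots of $p_{d,\Phi}(t)$. Together with $\infty$, the roots of $p_{d,\Phi}(t)$ are invariant under $x\mapsto\frac{-x}{x+1}$.
\end{theoremIntro}

Our purpose is to give one elementary proof of all three statements. In \cite{BW} and \cite{DPS}, convergence is obtained by diagonalizing $\Lambda_d$. Theorem \ref{thm:symmetry} is then proved in \cite{DPS} by computing the entries of $\Lambda_d$ and their generating function. The commutation relation needed there also follows quickly from binomial identities, as Br\"and\'en had shown \cite[Lemma 4.3]{Branden}. These calculations are special to barycentric subdivision. For Theorem \ref{thm:general}, the argument of \cite{DPS} uses Euler characteristics of links in homology manifolds, and leaves the uniqueness of the dominant eigenvector as an exercise. Salepci and Welschinger \cite{SW} deduce Theorem \ref{thm:symmetry} from the convergence and Macdonald's form of the Dehn--Sommerville relations \cite{Macdonald}; see also \cite{KnillDS}.

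Several of these arguments are short once their inputs are granted. The gain here is that the inputs are no longer needed. The limit comes from a geometric series and its symmetry from a partition of the faces. The only result we quote is the continuity of the roots of a polynomial, and $\Lambda_d$ enters only at the end, to match the limit with the statement of Theorem \ref{thm:main}.

The ingredients have a history. That the top-dimensional simplices dominate is the heuristic of \cite[Section 2]{DPS}. Knill \cite{KnillU,KnillB} made the same idea into a Cauchy sequence argument for Laplacian spectra, and M\"arte \cite{Marte} proved a spectral limit theorem for general subdivision rules. A related decomposition appears in \cite{SW}, where its error term is bounded by invoking the results of \cite{BW,DPS}. Our partition is the standard half-open decomposition of a triangulation (see \cite{KV}), and reversing a direction is a classical way to prove the Dehn--Sommerville relations for polytopes (see \cite[Section 8.3]{Ziegler}). Our contribution is to show that these two devices suffice for the whole theorem.

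Section \ref{sec:motivation} illustrates the argument on a triangle. Theorems \ref{thm:main}, \ref{thm:symmetry} and \ref{thm:general} are proved in Sections \ref{sec:limit}, \ref{sec:sym} and \ref{sec:general}, respectively. Section \ref{sec:computations} is a supplement on which these proofs do not depend. It recovers the power series identity of \cite{DPS} and the reality of the roots in Theorem \ref{thm:BW}, so that `largest' in Theorem \ref{thm:main} has its usual meaning.

\section{The Geometric Idea}\label{sec:motivation}

After $n$ barycentric subdivisions, a triangle consists of $6^n$ small triangles, while each side consists of only $2^n$ edges. We may therefore ignore whatever happens along a fixed number of edges. The $(n+1)$st subdivision of a triangle is made of six copies of the $n$th, glued along such a negligible set. So the face numbers divided by $6^n$ hardly change from one step to the next, and they converge.

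Now push every interior face slightly in a generic direction, and give it to the small triangle that it enters. A triangle receives either itself and one side, or itself, two sides and their common vertex. If a face with $j$ vertices has weight $t^j$, the two types of triangle receive $t^2(1+t)$ and $t(1+t)^2$. Reversing the direction exchanges the types, but the total changes only by boundary faces. The two types are thus equally frequent in the limit, and the average weight tends to $t(1+t)(t+\frac12)$, whose roots are symmetric about $-\frac12$.

The next two sections carry this out in every dimension.

\section{Counting faces of barycentric subdivisions}\label{sec:limit}

\subsection{The Limit Polynomial}
We call a simplex of dimension $d-1$ a \emph{cell}, and fix a cell $\sigma\subset\R^{d-1}$. Writing $|\tau|$ for the number of vertices of $\tau$, put
$$F_X(t):=\sum_{\tau\in X}t^{|\tau|}=t^df^X(1/t),$$
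and let $I_n(t)$ be the corresponding sum over the interior faces of $\sigma^{(n)}$. One subdivision cuts a cell into $N:=d!$ cells, and a $(d-2)$-simplex into $M:=(d-1)!$ simplices of dimension $d-2$. Of these values we use only that $M<N$. For polynomials, the $O$-notation applies to each coefficient, with constants independent of $n$.

\begin{lemma}\label{lem:skeleton}
Only $O(M^n)$ faces of $X^{(n)}$ are not interior to a cell of $X$. Hence
$$F_{X^{(n)}}=f^X_{d-1}\,I_n+O(M^n).$$
\end{lemma}

\begin{proof}
Each such face lies in one of the finitely many simplices of $X$ of dimension at most $d-2$. After $n$ steps a $(d-2)$-simplex consists of $M^n$ pieces, so it contains at most $2^{d-1}M^n$ faces. This bound then holds for its faces, and so for every simplex of smaller dimension.
\end{proof}

\begin{theorem}\label{thm:limit}
There is a monic polynomial $q(t)$ of degree $d$, with a simple root at $0$, such that for every $X$
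$$F_{X^{(n)}}=f^X_{d-1}\,N^nq+O(M^n).$$
\end{theorem}

\begin{proof}
Count the faces of $\sigma^{(n+1)}=(\sigma')^{(n)}$ by Lemma \ref{lem:skeleton}, once with $X=\sigma$ and once with $X=\sigma'$. Since $\sigma'$ has $N$ cells, this gives
$$I_{n+1}=NI_n+O(M^n).$$
So consecutive terms of the sequence $I_n/N^n$ differ by $O((M/N)^n)$. Summing the geometric series, we find that the sequence has a limit $q$ and that $I_n=N^nq+O(M^n)$. Lemma \ref{lem:skeleton} now yields the formula.

Each $I_n/N^n$ is monic of degree $d$ and vanishes at $0$, so the same holds for $q$. Finally, some $\sigma^{(m)}$ has an interior vertex (take $m=1$ and the barycenter). Then each of the $N^n$ cells of $\sigma^{(n)}$ has a vertex of $\sigma^{(n+m)}$ in its interior, so $q'(0)\geq N^{-m}>0$.
\end{proof}

\subsection{Convergence of the Roots}
Set $p(t):=t^dq(1/t)$. By Theorem \ref{thm:limit}, $p$ has degree $d-1$ and constant term $1$. Recall that if monic polynomials of degree $d$ converge coefficientwise, then their roots can be numbered so as to converge to the roots of the limit \cite[Chapter I]{Marden}.

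\begin{corollary}\label{cor:roots}
One root of $f^{X^{(n)}}(t)$ tends to $-\infty$, and the other $d-1$ converge to the roots of $p(t)$.
\end{corollary}

\begin{proof}
The monic polynomials $F_{X^{(n)}}/(f^X_{d-1}N^n)$ converge to $q$, so their roots converge to those of $q$, exactly one of which is $0$. Taking reciprocals, $d-1$ roots of $f^{X^{(n)}}(t)$ converge to the roots of $p$, and the last tends to infinity in modulus. That root is eventually real, since its conjugate is also a root. It is eventually negative, since $f^{X^{(n)}}(t)$ has positive coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains only to check that $p=p_d$. Sorting the faces of $X'$ by the smallest face of $X$ containing them gives $f^{X'}=f^X\Lambda_d$. Take $X=\sigma^{(n)}$, divide by $N^n$ and let $n\to\infty$. The coefficient vector $u$ of $q$, with constant term first, then satisfies $u\Lambda_d=d!\,u$. So does the last row of $P_d^{-1}$, because $P_d^{-1}\Lambda_d=D_dP_d^{-1}$. The eigenvalue $d!$ is simple and both vectors end in $1$, so they are equal.
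\end{proof}

\section{Symmetry of the limit roots}\label{sec:sym}

In terms of $q$, the symmetry is a reflection.

\begin{theorem}\label{thm:sym}
We have $q(t)=(-1)^dq(-1-t)$.
\end{theorem}

Let $K$ be any triangulation of $\sigma$. The barycentric coordinates of a cell $S\in K$ are $d$ affine functions on $\R^{d-1}$, one for each vertex of $S$. Choose a vector $v$ along which no coordinate of any cell is constant; this excludes only finitely many hyperplanes. Let $R_v(S)$ be the set of vertices of $S$ whose coordinates decrease along $v$. Then $R_{-v}(S)$ is the complementary set of vertices. Both sets are nonempty, because the coordinates sum to $1$.

\begin{lemma}\label{lem:push}
As $S$ ranges over the cells of $K$, the sets of faces
$$\{\tau : R_v(S)\subseteq\tau\subseteq S\}$$
are pairwise disjoint, and their union contains every interior face of $K$.
\end{lemma}

\begin{proof}
Let $x$ lie in the relative interior of a nonempty face $\tau$, and let $y:=x+\varepsilon v$ with $\varepsilon>0$ small. If $\tau$ is not a face of $S$, then $x\notin S$ and so $y\notin S$. If $\tau$ is a face of $S$, the coordinates of $x$ in $S$ are positive at the vertices of $\tau$ and zero at the others. So the coordinates of $y$ are all positive if $R_v(S)\subseteq\tau$, and one of them is negative otherwise.

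Thus $y$ lies in the interior of $S$ when $R_v(S)\subseteq\tau\subseteq S$, and outside $S$ in all other cases. Cells have disjoint interiors, so at most one $S$ is of the first kind. If $\tau$ is an interior face, then $y\in\sigma$, so at least one is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Take $K=\sigma^{(n)}$ and put $r(S):=|R_v(S)|$. The sum of $t^{|\tau|}$ over $R_v(S)\subseteq\tau\subseteq S$ is $t^{r(S)}(1+t)^{d-r(S)}$. By Lemma \ref{lem:skeleton}, $K$ has only $O(M^n)$ faces in $\partial\sigma$. Applying Lemma \ref{lem:push} to $v$ and to $-v$ therefore gives
\begin{align*}
\sum_S t^{r(S)}(1+t)^{d-r(S)}&=I_n(t)+O(M^n),\\
\sum_S t^{d-r(S)}(1+t)^{r(S)}&=I_n(t)+O(M^n).
\end{align*}
After division by $N^n$, both sums tend to $q$. The map $g(t)\mapsto(-1)^dg(-1-t)$ takes the first sum to the second, term by term, so it fixes $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
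The substitution $x=1/t$ takes the roots of $q$ to $\infty$ and the roots of $p$. It turns $t\mapsto-1-t$ into $x\mapsto\frac{-x}{x+1}$.
\end{proof}

\begin{remark}
The proof also gives a meaning to the limit polynomial, as asked for in \cite[Section 5]{DPS}. The coefficients of $q$ in the basis $t^r(1+t)^{d-r}$, $0\leq r\leq d$, are the limiting proportions of cells $S$ with $r(S)=r$.
\end{remark}

\section{Other Subdivision Methods}\label{sec:general}

A \emph{subdivision} of a complex $Y$ is a geometric complex with the same underlying space, each of whose simplices lies in a simplex of $Y$.

\begin{definition}
A \emph{subdivision method} $\Phi$ assigns a subdivision $\Phi Y$ to every complex $Y$, in such a way that the number of $j$-faces of $\Phi Y$ interior to an $i$-simplex of $Y$ depends only on $i$ and $j$. It is \emph{nontrivial in dimension $d-1$} if it cuts a $(d-1)$-simplex into at least two cells.
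\end{definition}

This is the uniformity condition of Athanasiadis \cite{Athanasiadis}. It holds for the methods of \cite[Definition 5.2]{DPS}, which subdivide all simplices of a given dimension in the same way. By induction, the number of $j$-faces of $\Phi^nY$ interior to an $i$-simplex of $Y$ depends only on $i$, $j$ and $n$. So $I_n$, $N$ and $M$ can be defined as in Section \ref{sec:limit}. Two facts that were evident for barycentric subdivision now need proof.

\begin{lemma}\label{lem:gap}
If $N\geq2$, then $M<N$, and some $\Phi^m\sigma$ has an interior vertex.
\end{lemma}

\begin{proof}
Let $S$ be a cell of $\Phi\sigma$. Since $S\neq\sigma$, there is a segment from an interior point of $S$ to an interior point of $\sigma$ outside $S$. It crosses $\partial S$, so some facet $\rho$ of $S$ is interior to $\sigma$. The cells of $\Phi\sigma$ have $dN$ facets, counted with repetition. These include $\rho$ and the $dM$ simplices of dimension $d-2$ in $\partial\sigma$. Hence $dN>dM$.

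For the second claim we use induction on $d$. Since $N\geq2$, some vertex of $\Phi\sigma$ is not a vertex of $\sigma$. If it is interior, as it must be when $d=2$, we are done. Otherwise it lies in a facet of $\sigma$, and so $M\geq2$. By induction the $(d-2)$-simplex $\rho$ eventually acquires a vertex in its relative interior, and this vertex is interior to $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Read $X^{(n)}$ as $\Phi^nX$. Besides uniformity, the proofs of Lemma \ref{lem:skeleton}, Theorem \ref{thm:limit}, Corollary \ref{cor:roots}, Theorem \ref{thm:sym} and Theorem \ref{thm:symmetry} use only the two conclusions of Lemma \ref{lem:gap}. They show that $p_{d,\Phi}:=p$ has the stated properties. It is unique because its roots and its constant term are prescribed.
\end{proof}

\section{Computations and real roots}\label{sec:computations}

We return to barycentric subdivision. Let $b$ be the linear operator on $\R[t]$ with $b(t^k):=\sum_j\lambda_{k,j}t^j$. We saw that $b(q)=d!\,q$. Solving this triangular system for $d=2,3,4$ gives
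$$q=t(1+t),\qquad q=t(1+t)(t+\tfrac12),\qquad q=t(1+t)(t^2+t+\tfrac2{11}),$$
in agreement with \cite[Section 6]{DPS}.

A face counted by $\lambda_{k,j}$ is a chain of $j$ nonempty subsets ending with the whole $k$-element vertex set, that is, an ordered partition of this set into $j$ blocks. Such partitions have exponential generating function $(e^x-1)^j$. Summing over $j$ gives the power series identity of \cite{DPS}:
$$\sum_{k\geq0}b(t^k)\frac{x^k}{k!}=\frac1{1-(e^x-1)t}.$$

A new element can join one of $j$ blocks, or form its own block in one of $j+1$ positions. So $b(t^{k+1})$ arises from $b(t^k)$ by replacing each $t^j$ with $jt^j+(j+1)t^{j+1}$. By linearity, for all $a\in\R$ and $g\in\R[t]$,
\begin{equation}\label{eq:rec}
b\big((t+a)g\big)=(t+a)\,b(g)+t(1+t)\,b(g)'.
\end{equation}
This identity and its effect on roots are known from the work of Wagner \cite{Wagner} and Br\"and\'en \cite[Lemma 4.4]{Branden}. We include the special case that gives the following result of \cite{BW}.

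\begin{theorem}\label{thm:real}
The roots of $q$ are simple and lie in $[-1,0]$.
\end{theorem}

\begin{proof}
For $k\geq2$, let $C_k$ be the compact set of polynomials $t(1+t)\prod_{i=1}^{k-2}(t+a_i)$ with all $a_i\in[0,1]$. We claim that if $g\in C_k$, then $b(g)/k!$ lies in $C_k$ and has simple roots. For $k=2$ we have $b(t+t^2)=2(t+t^2)$. Suppose the claim holds for $g\in C_k$, and let $a\in[0,1]$. Put $h:=b(g)$ and $w:=(-t)^a(1+t)^{1-a}$. On $(-1,0)$, equation \eqref{eq:rec} reads
$$b\big((t+a)g\big)=t(1+t)\,(wh)'/w.$$
By Rolle's theorem, this polynomial has a root in each of the $k-1$ gaps between the roots of $h$. By \eqref{eq:rec} it also vanishes at $-1$ and $0$. Its leading term is $(k+1)!\,t^{k+1}$, so the claim follows by induction.

Now $b^n(t^k)$ enumerates the interior faces in the $n$th subdivision of a simplex with $k$ vertices, so $b^n(t^d+t^{d-1})=I_n+O(M^n)$. As $t^d+t^{d-1}\in C_d$, the claim shows that $q$ is a limit of elements of $C_d$. Hence $q\in C_d$, and $q=b(q)/d!$ has simple roots.
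\end{proof}

For large $n$, a small disc centered at a root of $q$ therefore contains exactly one root of $F_{X^{(n)}}$, which must equal its own conjugate. Together with Corollary \ref{cor:roots}, this proves Theorem \ref{thm:BW}.

\end{document}
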